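# Exact structure of the cascade of superconducting phases of a quasi-one-dimensional conductor in a high magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A magnetic field drives a quasi-1D superconductor through a cascade of phases, so far known from numerical diagonalization. We derive this cascade analytically in mean-field theory. In the quantum limit approximation (QLA), the pairing channels carry an index $n=0,1,2,\dots$, and we prove that their coupling constants form a unimodal sequence at every field. The cascade is infinite, no index is skipped, and only neighboring indices meet. For large $n$ we obtain the transition fields and show that each phase has exactly one paramagnetic-diamagnetic crossover. The specific heat jump of the best vortex lattice always exceeds half the BCS value. That of the commensurate lattices proposed earlier tends to zero, so they are not the equilibrium states at large $n$. Keeping all pairing channels, we derive a law for the critical temperature which holds uniformly from a fixed multiple of the semiclassical critical field up to the reentrant phase. We also show that the number of transitions diverges at weak coupling.

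## I. INTRODUCTION

The Ginzburg-Landau-Abrikosov-Gor'kov theory [1] includes the magnetic field through a semiclassical phase factor and predicts a normal state above an upper critical field. This prediction can fail in clean materials at low temperature. In isotropic metals the failure comes from Landau quantization [2]. In a quasi-1D conductor the orbits are open, and the field instead confines the electrons to a few planes of chains. Lebed' [3] recognized that superconductivity then survives at every field. The critical temperature $T_c$ is exponentially small at intermediate fields and returns to its zero-field value $T_{c0}$ at very high field. The control parameter is $t=t_z/\omega_c$, the ratio of the interchain hopping to the orbital frequency.

Dupuis, Montambaux and Sá de Melo [4] found that $T_c$ oscillates through a cascade of phases. Dupuis [5] studied these phases in the QLA, where $T_c$ is fixed by the largest eigenvalue $V_{\max}$ of a matrix $V$. His numerical results showed two competing instability lines, with each phase before the reentrant one first paramagnetic and then diamagnetic. He also computed the specific heat jump and the spectrum for vortex lattices with a period of $N\sim t$ chains, and attributed the transitions to commensurability. Two points were left open: the free energy did not select the expected $N$, and it was unclear whether the spectrum becomes gapless at large $N$.

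Hasegawa and Miyazaki [6] later factorized $V$ and diagonalized it numerically for more general interactions. The commensurability picture is reviewed in Ref. [7], and expansions of $T_c$ for $t\ll1$ are given in Refs. [4,8]. We know of no earlier proof that the cascade is infinite, and of no controlled solution for its high-order phases.

This paper supplies both. The main step is an exact formula for the eigenvalues of $V$, from which their ordering follows by concavity. The results are:

1. At every field the eigenvalues $V_n$ are unimodal in $n$. Every $n$ gives the highest $T_c$ in some field range.
2. For large $n$, the phases $n$ and $n+1$ meet exactly once, at $t_n\simeq \pi n/4+0.0533\ln n+0.901$, and $V_{\max}\simeq0.549/\sqrt t$.
3. The lattices with $N\sim t$ have a vanishing fraction of the optimal condensation energy at large $n$.
4. With all channels retained, $\ln(\omega_c/T_c)\simeq0.910\sqrt t\,\ln(H/H_0)$ for $t\gg1$ and $H\gg H_0$. Here $H_0$ is of the order of the semiclassical $H_{c2}(0)$.

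Several tools are classical. The integral equation for Mathieu functions is due to Whittaker [9], and its use parallels the theory of prolate spheroidal functions [10]. Our representation (3.4) is an analog of Nicholson's formula for Bessel functions [11]. Quantization at the top of a barrier is also well known [12], and we rederive it with the error control needed here.

Section II diagonalizes $V$. Section III treats the transition line and Sec. IV the ordered phase, both in the QLA. Section V restores all pairing channels.

## II. PAIRING MATRIX AND MATHIEU FUNCTIONS

We use the model of Ref. [5], with $\hbar=k_B=1$. The dispersion law is $v(|k_x|-k_F)+t_y\cos k_yb+t_z\cos k_zc$, and the field is perpendicular to the $(x,z)$ plane. We set $\omega_c=|e|Hvc$ and $G=\omega_c/v$. The attraction $\lambda$ is local, with a large cutoff $\Omega$. Zeeman splitting, impurities and screening are left out. The letter $C$ denotes positive numerical constants, which may change from line to line.

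Write the pair momentum, modulo $2G$, as $q_x=(l_0+\varphi)G$ with $l_0=0,1$ and $|\varphi|\le1/2$. Let $U_{2m+l_0}=(-1)^m\Delta(q_x,m)$, where $m$ labels the chains. The linearized gap equation (Sec. V A of Ref. [5]) is

$$\lambda^{-1}U_d=\sum_{j\in\mathbb Z}\chi\big((j+\varphi)G\big)\sum_{d'}V_{d-j,d'-j}U_{d'},\qquad d,d'\equiv l_0 \ (\mathrm{mod}\ 2),\tag{2.1}$$

where

$$V_{l,l'}=\int_0^{2\pi}\frac{d\theta}{2\pi}J_l(2t\cos\theta)J_{l'}(2t\cos\theta),$$

$$\chi(q)=N(0)\Big[\ln\frac{2\gamma\Omega}{\pi T}+\Psi(\tfrac12)-\mathrm{Re}\,\Psi\Big(\frac12+\frac{ivq}{4\pi T}\Big)\Big].$$

Here $\Psi$ is the digamma function, $\gamma\simeq1.781$, and $N(0)$ is the density of states. The QLA keeps only $j=\varphi=0$ and gives

$$T_c^{\rm QLA}=\frac{2\gamma\Omega}{\pi}\exp\Big(-\frac1{\lambda N(0)V_{\max}}\Big).\tag{2.2}$$

To a sequence $U$ we associate $\psi_U(\theta)=\sum_d(-i)^dU_de^{-id\theta}$. Norms of functions refer to $d\theta/2\pi$. The generating function of the Bessel functions gives

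$$\sum_dU_dJ_d(2t\cos\theta)=(\mathcal F\psi_U)(\theta)\equiv\int_0^{2\pi}\frac{d\theta'}{2\pi}\,e^{2it\cos\theta\cos\theta'}\psi_U(\theta').\tag{2.3}$$

Thus $V$ is unitarily equivalent to $\mathcal F^\dagger\mathcal F$.

The operator $\mathcal F$ annihilates odd functions. It commutes with $\mathcal M=-\partial_\theta^2+4t^2\cos^2\theta$, because applying $\mathcal M$ to the kernel gives a result symmetric in $\theta$ and $\theta'$. On even functions, $\mathcal M$ has simple eigenvalues $0<A_0<A_1<\cdots$. Its normalized eigenfunctions $\psi_n$ are proportional to the Mathieu functions $\mathrm{ce}_n(\theta,t^2)$. Hence $\mathcal F\psi_n=\mu_n\psi_n$, and the nonzero eigenvalues of $V$ are

$$V_n=|\mu_n|^2,\qquad \sum_nV_n=\mathrm{Tr}\,V=1 .$$

The eigenvector belonging to $\psi_n$ can be taken real. It is supported on $d\equiv n$ (mod 2) and obeys $U_{-d}=(-1)^dU_d$. The channel $n$ therefore belongs to the line $l_0\equiv n$. We call $n$ a *leading* index when $V_n=V_{\max}$.

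## III. TRANSITION LINE IN THE QUANTUM LIMIT APPROXIMATION

### A. Exact formula for the eigenvalues

Continuing the Mathieu equation to $\theta=i\xi$ gives

$$w''+(4t^2u^2-A)w=0,\qquad u=\cosh\xi .\tag{3.1}$$

For real $A$, let $h$ be the solution with $h\simeq(\pi tu)^{-1/2}e^{2itu}$ as $\xi\to\infty$. Its Wronskian is $\mathrm{Im}(h^*h')=2/\pi$. Define

$$P(\xi)=|h(\xi)|^2,\qquad F=-\frac\pi4P'(0).$$

Take $A=A_n$ and $w(\xi)=|\mu_n|\psi_n(i\xi)/\psi_n(0)$. Stationary phase in (2.3), at $\theta'=0$ and $\pi$, gives

$$w\simeq\pm(\pi tu)^{-1/2}\cos(2tu-n\pi/2-\pi/4).$$

So $w$ is the real part of $h$ times a constant phase. Since $w'(0)=0$ and $w(0)^2=V_n$, the Wronskian yields $V_n|h'(0)|^2=(2/\pi)^2$. We also have $|h^*h'|^2=(P'/2)^2+(2/\pi)^2$. Therefore

$$V_n=\mathcal V(A_n),\qquad \mathcal V(A)=\frac{P(0)}{1+F^2}.\tag{3.2}$$

We now express $P$ and $F$ through a function which does not oscillate. Let $R=p^2+16t^2$, and let $Y(p)$ be the regular solution of

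$$(pY')'=p\Big[\frac{p^2+4A}{R}+\frac{16t^2}{R^2}\Big]Y,\qquad Y(0)=1 .\tag{3.3}$$

Then

$$P(\xi)=\frac4\pi\int_0^\infty e^{-p\cosh\xi}\,\frac{Y(p)}{\sqrt R}\,dp,\qquad F=\lim_{p\to\infty}\frac{Y(p)}{I_0(p)} .\tag{3.4}$$

To prove this, note that the bracket in (3.3) is $1+O(p^{-2})$. Hence $Y/I_0$ has a finite limit $\tilde F$, and the integral converges for $\xi\ge0$.

Products of solutions of (3.1) satisfy

$$(u^2-1)P_{uuu}+3uP_{uu}+(1+16t^2u^2-4A)P_u+16t^2uP=0 .\tag{3.5}$$

Insert $\int_0^\infty e^{-up}g\,dp$ in the left side and integrate by parts. The boundary terms $\pm16t^2g(0)$ cancel, leaving

$$-\int_0^\infty e^{-up}\big[(pRg')'-p(p^2+4A-1)g\big]dp .$$

For $g=Y/\sqrt R$ the bracket vanishes, by (3.3). The integral in (3.4) is thus a combination of $|h|^2$, $h^2$ and $h^{*2}$. At large $u$ it behaves as $1/\pi tu$, without oscillation, so it equals $|h|^2$.

Finally, $e^{-p}g\simeq\tilde F(2\pi)^{-1/2}p^{-3/2}$ at large $p$. Differentiating the integral and letting $\xi\to0^+$ gives $P'(0)=-4\tilde F/\pi$, that is, $F=\tilde F$. From now on $P$ means $P(0)$.

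### B. Ordering of the eigenvalues

Let $Y_0>0$ be the solution of (3.3) for $A=0$, and expand $Y=Y_0\sum_kA^k\eta_k$. Then $\eta_0=1$ and

$$\eta_{k+1}(p)=\int_0^p\frac{dr}{rY_0(r)^2}\int_0^r\frac{4sY_0(s)^2}{s^2+16t^2}\,\eta_k(s)\,ds .$$

For $k\ge1$ the $\eta_k$ are positive and increasing. The function $\eta_1$ is bounded, and $\eta_{k+1}'\le\eta_k\eta_1'$ gives $\eta_k\le\eta_1^k/k!$. The series therefore converges for all $A$, uniformly in $p$.

If $b>0$ and $a/b$ is strictly increasing, then $\int_0^pa\big/\int_0^pb$ is strictly increasing. Applying this twice at each step, we find by induction that $\eta_{k+1}/\eta_k$ is strictly increasing in $p$. Consequently $\eta_k(p)/\eta_k(\infty)$ is strictly decreasing in $k$.

By (3.4), $P=\sum_kP_kA^k$ and $F=\sum_kF_kA^k$ have positive coefficients, with

$$\frac{P_k}{F_k}=\frac4{\pi F_0}\int_0^\infty e^{-p}\frac{Y_0}{\sqrt R}\,\frac{\eta_k(p)}{\eta_k(\infty)}\,dp .$$

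This ratio is strictly decreasing in $k$. The standard argument for quotients of power series [13] now gives, for $A>0$,

$$P_{AA}F_A-P_AF_{AA}=\sum_{j>k\ge1}jk(j-k)A^{j+k-3}(P_jF_k-P_kF_j)<0 .$$

Thus $F$ increases with $A$, and *$P$ is a strictly concave function of $F$*. The same is then true of $P-\nu(1+F^2)$ for any $\nu>0$. Choosing for $\nu$ the smaller of two values of $\mathcal V$, we obtain

$$\mathcal V(A')>\min\{\mathcal V(A),\mathcal V(A'')\}\qquad(0\le A<A'<A'').\tag{3.6}$$

*At every field, the sequence $V_n$ rises strictly to its maximum and then falls strictly.* There are at most two leading indices, and if there are two, they are neighbors. Conversely, $V_n=V_{n+1}$ implies that both indices lead.

### C. Eigenvalues at large $t$

We set $A=4t^2-8ty$ and $\ell=\ln8|t|$. We allow $|\mathrm{Im}\,t|\le1$, with $y$ within $1/\ell$ of a fixed bounded real interval. The errors in (3.7) and (3.11) below are analytic and uniform in this domain. By Cauchy's formula they can be differentiated, at the cost of a factor $\ell$ for each $y$ derivative.

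We first evaluate $\mathcal V$. The bracket in (3.3) equals $1+\mathcal U$, with $\mathcal U=-32ty/R+16t^2/R^2$. The function $s=[\ln(Y/I_0)]'$ satisfies

$$s=\mathcal K(\mathcal U-s^2),\qquad (\mathcal Kg)(p)=\frac1{pI_0(p)^2}\int_0^prI_0(r)^2g(r)\,dr .$$

The kernel of $\mathcal K$ is at most $Ce^{-2(p-r)}$, and

$$\mathcal K1=\frac p2\Big(1-\frac{I_1^2}{I_0^2}\Big)=\frac12+O\Big(\frac1{1+p}\Big).$$

Put $\varpi=|t|/(p^2+|t|^2)$, so that $\mathcal U=O(\varpi)$ and $\mathcal U'=O(\varpi/t)$. For large $t$, the equation for $s$ is a contraction on functions of size $O(\varpi)$. It gives

$$s=\frac{\mathcal U}2+O\Big(\frac\varpi t+\frac{\varpi}{1+p}\Big).$$

Integrating, we have uniformly in $p$

$$Y=I_0(p)\,e^{-4y\sigma}\,[1+O(\ell/t)],\qquad\sigma=\arctan(p/4t).$$

Hence $F=e^{-2\pi y}[1+O(\ell/t)]$. In $P$ we replace $e^{-p}I_0$ by $(2\pi p)^{-1/2}$. The difference is integrable and $R^{-1/2}=O(1/t)$, so

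$$P=\frac{4}{\pi\sqrt{8\pi t}}\int_0^{\pi/2}\frac{e^{-4y\sigma}d\sigma}{\sqrt{\sin\sigma\cos\sigma}}+O(t^{-1})=\sqrt{\frac2t}\,\frac{e^{-\pi y}}{|\Gamma(\frac34+iy)|^2}+O(t^{-1}).$$

Using $|\Gamma(\frac14+iy)\Gamma(\frac34+iy)|^2=2\pi^2/\cosh2\pi y$, we obtain

$$\sqrt t\,\mathcal V=f(y)+O(t^{-1/2}),\qquad f(y)=\frac{e^{\pi y}|\Gamma(\frac14+iy)|^2}{2\sqrt2\,\pi^2}.\tag{3.7}$$

The limiting $P$ is a positive mixture of the powers $F^{2\sigma/\pi}$, so its second derivative in $F$ is negative. Since $f$ vanishes at $\pm\infty$, it has a single, nondegenerate maximum $y_*$:

$$\mathrm{Im}\,\Psi(\tfrac14+iy_*)=\frac\pi2,\qquad y_*\simeq0.1066,\qquad f_*\equiv f(y_*)\simeq0.549 .\tag{3.8}$$

We write $\kappa=-(\ln f)''(y_*)>0$.

Next we locate the values $y_n$ corresponding to $A_n$. Let $\psi$ solve

$$\psi''+(4t^2\sin^2\theta-8ty)\psi=0,\qquad\psi(0)=1,\quad\psi'(0)=0,$$

and put $z=\sqrt{|t|}\,|\sin\theta|$ and $\theta_0=|t|^{-1/3}$.

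For $\theta\le\theta_0$, replace $\sin\theta$ by $\theta$. The even solution becomes $e^{-it\theta^2}{}_1F_1(\frac14-iy;\frac12;2it\theta^2)$, and the solutions of this comparison equation have envelope $(1+z)^{-1/2}$. Volterra iteration bounds the error, relative to the envelope, by

$$C\int_0^{\theta_0}\frac{|t|^2\theta^4}{|t|\theta}\,d\theta=O(t^{-1/3}).$$

For $\theta_0\le\theta\le\pi/2$, the Liouville-Green approximation [14] has error $O(1/t\theta_0^2)$, which is of the same order. Matching with the large-argument form of ${}_1F_1$ gives, for $z\ge1$,

$$\psi=B(y)\,(t\sin^2\theta)^{-1/4}\big[\cos\Phi+O(t^{-1/3}+z^{-2})\big],\tag{3.9}$$

$$\Phi=2t(1-\cos\theta)-2y\ln\tan\frac\theta2-y\ln8t+\delta(y)-\frac\pi8 .$$

Here $B\neq0$ and $\delta(y)=\arg\Gamma(\frac14+iy)$, with $\delta(0)=0$. The corresponding formula for $\psi'$ has $-2t\sin\theta\sin\Phi$ in place of $\cos\Phi$. In particular, on $[0,\pi/2]$,

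$$|\psi|\le C(1+z)^{-1/2},\qquad|\psi'|\le C\sqrt{|t|}\,(1+z)^{1/2}.\tag{3.10}$$

When $A=A_n$, these bounds extend to the whole circle by symmetry.

Define the Prüfer angle $\Theta$ by $e^{2i\Theta}=(2t\psi-i\psi')/(2t\psi+i\psi')$, starting from $\Theta(0)=0$. By Sturm's theorem, $A=A_n$ exactly when $\Theta(\pi/2)=n\pi/2$. Hence

$$2t-y_n\ln8t+\delta(y_n)-\frac\pi8+O(t^{-1/3})=\frac{n\pi}2 .\tag{3.11}$$

No multiple of $\pi$ has been lost here. At $y=0$ the comparison function is proportional to $\sqrt\theta J_{-1/4}(t\theta^2)$. Its $k$th zero lies at $t\theta^2\simeq(k-\frac38)\pi$, where $\Phi\simeq(k-\frac12)\pi$. The branch for other $y$ follows by continuity.

With a dot denoting $d/dt$, Eq. (3.11) implies

$$y_n-y_{n+1}=\frac{\pi}{2\ell}+O(\ell^{-2}),\qquad\dot y_n=\frac2\ell+O(\ell^{-2}),\qquad\ddot y_n=O(\ell^{-3}).\tag{3.12}$$

By (3.6), the local maximum of $\mathcal V$ near $y_*$ is its global maximum, and a leading $y_n$ is adjacent to it. A leading index therefore satisfies

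$$y_n=y_*+O(\ell^{-1}),\qquad n=\frac{4t}\pi+O(\ell),\qquad V_{\max}=\frac{f_*}{\sqrt t}\,[1+O(\ell^{-2})].\tag{3.13}$$

### D. Sequence of phases

For $t\to0$ we have $V_0\to1$, so $n=0$ leads. This is the reentrant phase. For $t\to\infty$ the leading index tends to infinity, by (3.13). On a bounded interval of $t$ only finitely many indices can lead, since $\sum_nV_n=1$ converges uniformly there (Dini's theorem).

Fix $n\ge1$. Consider the set of $t$ where an index smaller than $n$ leads, and the set where an index larger than $n$ leads. Both are closed and nonempty, and they are disjoint by Sec. III B. They cannot cover the half-line. On their open complement, $n$ is the only leading index.

The $V_n$ are analytic in $t$, so the crossings are isolated. We conclude that *the cascade is infinite, every $n$ occurs, and each transition changes $n$ by one unit.* In particular $l_0$ changes at every transition.

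For large $n$ we can say more. When $y_n-y_*=O(1/\ell)$, Eqs. (3.7) and (3.12) give

$$\frac{d\ln V_n}{dt}=-\frac{2\kappa}\ell(y_n-y_*)+O(\ell^{-3}),\qquad\frac{d^2\ln V_n}{dt^2}=-\frac{4\kappa}{\ell^2}+O(\ell^{-3}).\tag{3.14}$$

If $V_n=V_{n+1}$, both indices lead and $t$ is large. Equation (3.7) then forces $\frac12(y_n+y_{n+1})=y_*+O(\ell^{-2})$. At such a point the slopes of $\ln V_n$ and $\ln V_{n+1}$ are $\mp\pi\kappa/2\ell^2$ to leading order.

Every zero of $V_{n+1}-V_n$ is thus crossed upward, so there is at most one. There is at least one, because each of the two indices leads somewhere. Averaging (3.11) over $n$ and $n+1$ locates it:

$$t_n=\frac\pi4\Big(n+\frac34\Big)+\frac{y_*}2\ln(2\pi n)-\frac{\delta(y_*)}2+O\Big(\frac1{\ln n}\Big),\qquad\delta(y_*)\simeq-0.427 .\tag{3.15}$$

For large $n$, the phase $n$ occupies exactly the interval $t_{n-1}<t<t_n$. The transitions are asymptotically periodic in $1/H$, with period $\pi|e|vc/4t_z$.

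On this interval $\ln V_n$ is strictly concave, with slopes of opposite signs at the two ends. Near the transition line the magnetization has the sign of $dT_c/dH$ [5]. As $H$ increases, the phase therefore changes from paramagnetic to diamagnetic exactly once.

At the center of the phase, where $y_n=y_*$, all other channels obey

$$V_m\le(1-\epsilon)V_n,\qquad\epsilon\simeq\frac{\kappa\pi^2}{8\ell^2}.\tag{3.16}$$

## IV. ORDERED PHASE IN THE QUANTUM LIMIT APPROXIMATION

### A. Ginzburg-Landau expansion

Let $n$ be the leading index and $U$ its normalized eigenvector. Just below $T_c$, the order parameter is a superposition of degenerate solutions centered at $L\in\mathbb Z+n/2$, with amplitudes $\gamma_L$ [5]. It couples right-moving states localized at $l_1$ to left-moving states of the same energy localized at $l_2$. Up to normalization, the pairing matrix is

$$\Delta_{l_1l_2}=\gamma_{(l_1+l_2)/2}\,U_{l_1-l_2}.$$

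The gaps at the Fermi level are the singular values $E$ of $\Delta$, and the expansion of the free energy has the BCS form

$$F_e=N(0)\frac{T-T_c}{T_c}\,\mathrm{tr}\,\Delta\Delta^\dagger+\frac{\beta_{\rm BCS}}2\,\mathrm{tr}(\Delta\Delta^\dagger)^2 .$$

Here tr is the trace per chain and $\beta_{\rm BCS}=7\zeta(3)N(0)/8\pi^2T_c^2$. For the lattices of Ref. [5], this is the expansion given in Sec. IV B of that paper.

We minimize over the overall amplitude. The specific heat jump, in units of the BCS value, is

$$r=\frac{(\mathrm{tr}\,\Delta\Delta^\dagger)^2}{\mathrm{tr}(\Delta\Delta^\dagger)^2}.\tag{4.1}$$

The condensation energy is proportional to $r$, so the equilibrium state maximizes $r$.

### B. Lower bound on the specific heat jump

Take $\gamma_L=e^{i\pi\alpha L^2}$ for all $L$. The modulus of the order parameter then has period $\pi/G$ along the chains and is shifted by $\pi\alpha/G$ from one chain to the next. This is a vortex lattice with one flux quantum per cell.

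With $d=l_1-l_2$, we have $L^2=(l_1^2+l_2^2)/2-d^2/4$. Up to diagonal phase factors, $\Delta$ is therefore a convolution matrix, and its gaps are

$$E(k)=\Big|\sum_dU_d\,e^{-i\pi\alpha d^2/4+idk}\Big| .$$

Equation (4.1) becomes

$$\frac1{r(\alpha)}=\int_0^{2\pi}\frac{dk}{2\pi}E(k)^4=\sum_{d,a,b}U_dU_{d+2a}U_{d+2b}U_{d+2a+2b}\,e^{-2\pi i\alpha ab}.$$

Averaging over $\alpha$ keeps only the terms with $ab=0$, as in Zygmund's $L^4$ estimate [15]:

$$\int_0^1\frac{d\alpha}{r(\alpha)}=2-\sum_dU_d^4 .$$

Consequently, *at every field,*

$$\max_\alpha r(\alpha)\ge\frac1{2-\sum_dU_d^4}>\frac12 .\tag{4.2}$$

By continuity, $r>1/2$ is also reached for a rational $\alpha$.

### C. Commensurate lattices and excitation spectrum

In the lattices of Ref. [5], $|\gamma_L|=1$ on centers spaced by $N/2$, and $\gamma_L=0$ elsewhere. The successive phases are assigned $N=2,4,6,\dots$, that is, $N=2(n+1)$.

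The diagonal elements of $\Delta\Delta^\dagger$ are $\sum_pU^2_{2l+l_0+pN}$. As $l$ runs over one period, each $d\equiv l_0$ appears twice. Hence $\mathrm{tr}\,\Delta\Delta^\dagger=2/N$ and $\mathrm{tr}(\Delta\Delta^\dagger)^2\ge(2/N)\sum_dU_d^4$. Whatever the phases of the $\gamma_L$,

$$r_N\le\frac2{N\sum_dU_d^4}.$$

It remains to bound $\sum_dU_d^4$ from below at large $t$. For $\psi=\psi_n/\psi_n(0)$, Eq. (3.10) gives

$$\|\psi\|^2\le C\ell/\sqrt t,\qquad|\psi(\theta)-1|\le C\min(1,\sqrt t\,|\theta|).$$

The Fejér kernel of order $D$ is at most $C\min(D,1/D\theta^2)$. For $D\simeq C_1\sqrt t$, the Fejér mean of $\psi$ at $\theta=0$ therefore differs from 1 by at most $C(1+\ln C_1)/C_1$. We fix $C_1$ so that this is below $1/2$. Then $\sum_{|d|<D}|U_d|\ge1/(2\|\psi\|)$, and Hölder's inequality gives

$$\sum_dU_d^4\ge\frac1{(2D)^3(2\|\psi\|)^4}\ge\frac1{C\sqrt t\,\ell^2}.$$

We obtain

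$$r_N\le C\,\frac{\sqrt t\,\ell^2}{N}.\tag{4.3}$$

For $N=2(n+1)\simeq8t/\pi$, this is $O(\ln^2n/\sqrt n)$. Comparison with (4.2) shows that *the commensurate lattice is not the equilibrium state for any sufficiently large $n$.* The same holds for any period proportional to $t$. The cascade itself was derived in Sec. III without reference to a lattice, and it results from level crossings in the linear problem.

Equation (4.3) also describes the spectrum of these variational states. We have $E_{\min}^2\le\mathrm{tr}\,\Delta\Delta^\dagger$ and $E_{\max}^2\ge\mathrm{tr}(\Delta\Delta^\dagger)^2/\mathrm{tr}\,\Delta\Delta^\dagger$. Thus

$$E_{\min}/E_{\max}\le\sqrt{r_N}=O(n^{-1/4}\ln n).$$

In this relative sense they do become gapless, as suggested in Ref. [5].

## V. BEYOND THE QUANTUM LIMIT APPROXIMATION

### A. Transition line

We return to Eq. (2.1). Define

$$X=\ln\frac{\gamma\omega_c}{\pi T},\qquad\Lambda=\ln\frac{\gamma\omega_c}{\pi T_{c0}},\qquad\tilde\Lambda=\Lambda+\ln\frac1{V_{\max}} .$$

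Let $X_c$ correspond to the highest temperature at which the normal state is unstable, for any $q_x$. We show that, *for all $t$ and whenever $\tilde\Lambda$ exceeds a numerical constant,*

$$-C\le V_{\max}X_c-\tilde\Lambda\le C\min\{\tilde\Lambda^{1/3},\ \ln(2+t)\}.\tag{5.1}$$

For normalized $U$, put

$$p_j=\int_0^{2\pi}\frac{d\theta}{2\pi}\Big|\sum_dU_dJ_{d-j}(2t\cos\theta)\Big|^2 .$$

Then $0\le p_j\le V_{\max}$. Also $\sum_jp_j=1$, because $\sum_jJ_{d-j}J_{d'-j}=\delta_{dd'}$. We eliminate $\lambda$ through $1/\lambda=N(0)\ln(2\gamma\Omega/\pi T_{c0})$. The normal state is then unstable when the supremum over $U$ of

$$Q[U]=\sum_jk(j+\varphi)\,p_j,\qquad k(s)=X+\Psi(\tfrac12)-\mathrm{Re}\,\Psi\Big(\frac12+\frac{ise^X}{4\gamma}\Big),$$

reaches $\Lambda$. Standard properties of $\Psi$ give

$$k(s)\le k(0)=X,\qquad k(s)\le C-\ln|s|,\qquad k(s)=-\ln|s|+O(e^{-2X}/s^2).\tag{5.2}$$

We first bound $T_c$ from above. Let $m_j=\max(1,|j|)$. The constraint $p_j\le V_{\max}$ forces the distribution $p_j$ to be broad:

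$$\sum_jp_j\ln\frac1{V_{\max}m_j}\le V_{\max}\sum_{m_j\le1/V_{\max}}\ln\frac1{V_{\max}m_j}\le3 .$$

For $j\ne0$ we have $k(j+\varphi)\le C-\ln|j|$. Therefore, for every $\varphi$,

$$Q\le p_0\max(X,0)-\ln(1/V_{\max})+C.\tag{5.3}$$

Since $p_0\le V_{\max}$, this proves the left inequality in (5.1).

To bound $T_c$ from below, we take $\varphi=0$ and $X\ge1$. Equation (5.2) and Jensen's inequality give

$$Q\ge Xp_0-\tfrac12\ln\Big(1+\sum_jj^2p_j\Big)-C.\tag{5.4}$$

For fixed $a=2t\cos\theta$, the numbers $\sum_dU_dJ_{d-j}(a)$ are the Fourier coefficients of $e^{ia\sin k}\sum_dU_de^{-idk}$. We apply Parseval's identity to the $k$ derivative of this function and average over $\theta$. The term linear in $a$ drops out, leaving

$$\sum_jj^2p_j=\|\psi_U'\|^2+2t^2\|\psi_U\sin\theta\|^2.\tag{5.5}$$

Take $\psi_U=\psi_n$ with $n$ leading. Then $p_0=V_{\max}$, and (5.5) is at most $A_n+2t^2\le C(1+t^2)$, by (3.13). Hence

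$$V_{\max}X_c\le\max(\Lambda,0)+C\ln(2+t).\tag{5.6}$$

This proves (5.1) when $t$ is bounded or $\tilde\Lambda^{1/3}>\frac14\ln t$.

In the remaining case we localize the trial function. Put $\rho=\tilde\Lambda^{1/3}\le\frac14\ln t$ and

$$\psi_U\propto\phi=\zeta(\rho^{-1}\ln z)\,\psi,\qquad\psi=\psi_n/\psi_n(0).$$

Here $\zeta$ is a fixed smooth function, equal to 1 below $1/2$ and to 0 above 1. The function $\phi$ has the same symmetries as $\psi_n$, and (3.9) gives $\|\phi\|^2\ge\rho/(C\sqrt t)$.

The first and second $\theta$ derivatives of the cutoff are $O(\sqrt t/\rho z)$ and $O(t/\rho z^2)$. They vanish outside $e^{\rho/2}\le z\le e^\rho$. With (3.10), we find $|(\mathcal M-A_n)\phi|\le Ct/(\rho\sqrt z)$ in this range, and zero elsewhere. Thus

$$\|(\mathcal M-A_n)\phi\|\le C(t/\rho)\|\phi\| .$$

When $\phi$ is expanded in the $\psi_m$, the mean of $(y_m-y_n)^2$ is therefore at most $C/\rho^2$.

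For every $m$ we have

$$V_m\ge V_{\max}\big[1-C(y_m-y_n)^2-C\ell^{-2}\big].$$

This follows from (3.7) and (3.13) when $|y_m-y_*|\le1$, and from $V_m\ge0$ otherwise. Hence $p_0\ge V_{\max}(1-C/\rho^2)$.

Equations (3.10) and (5.5) give $\sum_jj^2p_j\le Cte^{2\rho}$. Since $\frac12\ln t=\ln(1/V_{\max})+O(1)$, Eq. (5.4) becomes

$$Q\ge V_{\max}X(1-C/\rho^2)-\ln(1/V_{\max})-\rho-C .$$

This exceeds $\Lambda$ at $V_{\max}X=\tilde\Lambda+C\tilde\Lambda^{1/3}$, which completes the proof of (5.1).

Unlike (2.2), this result does not contain the cutoff $\Omega$. It also applies when $\omega_c<T_{c0}$. Introduce $H_0=T_{c0}^2/(|e|vct_z)$, which for $t_z\gg T_{c0}$ is of the order of the semiclassical $H_{c2}(0)$. At large $t$ we have $\tilde\Lambda=\frac12\ln(H/H_0)+O(1)$, and (5.1) yields

$$\ln\frac{\omega_c}{T_c}=\frac1{2f_*}\sqrt{\frac{t_z}{\omega_c}}\,\ln\frac H{H_0}\Big[1+O(\ln^{-2}t)+O\Big(\ln^{-2/3}\frac H{H_0}\Big)\Big],\tag{5.7}$$

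with $1/2f_*\simeq0.910$. The two error terms are uniform, so no relation between $t$ and $H/H_0$ is required.

### B. Number of transitions

Let $\Lambda$ be large. By (5.2), an instability requires $\Lambda\le C-\ln|\varphi|$. The pair momentum thus lies within $O(e^{-\Lambda})G$ of a multiple of $G$.

Consider the center of the phase $n$, with $n$ large. For $l_0\not\equiv n$, Eq. (3.16) gives $p_0\le(1-\epsilon)V_{\max}$. By (5.3), this line cannot become unstable before

$$V_{\max}X=(\Lambda-C)/(1-\epsilon).$$

By (5.6), the line $l_0\equiv n$ is already unstable at $V_{\max}X=\Lambda+C\ell$. It therefore wins as soon as $\epsilon\Lambda\ge C\ell$, that is, $\Lambda\ge C\ell^3$.

Now $\Lambda=\ln(\gamma t_z/\pi T_{c0})-\ln t$. The condition holds for all large $n$ with $\ln n\le C^{-1}\ln^{1/3}(t_z/T_{c0})$. Between two successive centers the pair momentum must jump from one line to the other. For large $t_z/T_{c0}$, the full mean-field transition line thus contains at least

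$$\exp\big[C^{-1}\ln^{1/3}(t_z/T_{c0})\big]\tag{5.8}$$

transitions.

## VI. CONCLUSION

The couplings of all QLA channels are values of one function, $\mathcal V=P/(1+F^2)$, with $P$ concave in $F$. This fact controls the order of the phases and leads to three conclusions.

i) The QLA cascade is infinite and skips no index. At large index, the transition fields are given by (3.15), and each phase changes once from paramagnetic to diamagnetic.

ii) The specific heat jump of the best lattice stays above half the BCS value. Lattices whose period follows the transverse magnetic length become gapless in the sense of Sec. IV C, but they cease to be the equilibrium states.

iii) With all channels included, $T_c$ obeys (5.1) and (5.7), and the number of transitions is unbounded at weak coupling.

Some questions remain open. We proved that neighboring eigenvalues cross only once for large $n$, but not for every $n$, and we did not compute the thresholds in the large-$n$ statements. We have not identified the optimal lattice or its spectrum, and we do not claim that (5.8) is sharp. All results concern the clean mean-field model without Zeeman splitting, and $T_c$ in the high-index phases is far too small to be observed. The QLA formulas of Ref. [5] for Pauli pair breaking and disorder involve the orbital motion only through $V_{\max}$, so the results of Sec. III can be inserted in them directly.
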